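\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\allones}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\OA}{\mathsf{OA}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Var}{Var}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{xmpl}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{A Fon-Der-Flaass bound for every alphabet, with applications\\ to orthogonal arrays and perfect colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fon-Der-Flaass proved that an unbalanced, nonconstant Boolean function of $n$ variables is correlation immune of order at most $2n/3-1$. Extending this bound to larger alphabets has been an open problem. We show that if $\theta$ is a design of strength $t$ in the Hamming scheme $H(n,q)$, then either $|\theta|$ is a multiple of $q^{n-1}$, or $t+1\le(1-\delta_q)n$, where $\delta_q=(q-1)/\lfloor (q^4-1)/4\rfloor$. For $q=2$ this is the original bound. We also prove that
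(i) the ternary bound $t\le 9n/10-1$ is sharp;
(ii) the order of magnitude $q^{-3}$ of $\delta_q$ is best possible, by a construction from cubic surfaces;
(iii) an orthogonal array with fewer than $q^{n-1}$ rows, repetitions allowed, has $t+1<(1-1/(q^2+q))n$.
\end{abstract}

\section{Introduction}

Designs in the Hamming scheme $H(n,q)$ are studied in statistics as simple orthogonal arrays, and in cryptography as the supports of correlation immune functions. If $|\theta|$ is to be a multiple of $q^{n-1}$, then the largest nontrivial strength, $n-1$, is easy to achieve: take the words whose coordinate sum modulo $q$ lies in a given set. The main result of this paper (Theorem \ref{thm:main}) is that for all other sizes the strength falls short of $n$ by a fixed proportion, which depends on $q$ alone.

Our work begins with a theorem of Bamberg and Lansdown. They obtained it by projecting the Schur square $\chi_\theta\circ\chi_\theta$ of a characteristic vector onto an eigenspace in two ways: once by using $\chi_\theta\circ\chi_\theta=\chi_\theta$, and once by using vanishing Krein parameters, as in \cite{CGS}.

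\begin{theorem}[{\cite[Theorem 1.3]{BL}}]\label{thm:BL}
Consider a $d$-class association scheme on $\Omega$, with eigenspaces $V_\ell$ and minimal idempotents $E_\ell$. Suppose that $\theta\subseteq\Omega$, that $S\subseteq\{1,\ldots,d\}$, and that $\chi_\theta$ lies in the sum of $V_0$ and the $V_\ell$ with $\ell\in S$. If $h\in S$ and $q_{ij}^h=0$ for all $i,j\in S$, then $\chi_\theta E_h=0$ or $|\theta|=\frac12|\Omega|$.
\end{theorem}

In $H(n,2)$ we have $q_{ij}^h=0$ whenever $i+j+h>2n$. Theorem \ref{thm:BL} therefore contains the following earlier result, whose original proof also squares a two-valued vector.

\begin{theorem}[Fon-Der-Flaass \cite{FDF}]\label{thm:FDF}
A design $\theta$ of strength $t$ in $H(n,2)$ has $|\theta|\in\{0,2^{n-1},2^n\}$ or $t+1\le 2n/3$.
\end{theorem}

Khalyavin \cite{Khalyavin} extended this bound to binary orthogonal arrays with repeated rows and fewer than $2^{n-1}$ rows in all, and Krotov and Vorob'ev \cite{KV} studied the case of equality. Bespalov, Krotov, Matiushev, Taranenko and Vorob'ev \cite[\S3.1]{BKMTV} posed the problem of generalising the bounds of Fon-Der-Flaass and Khalyavin to $q>2$. The arXiv version of their paper conjectures that $2/3$ should become $q/(q+1)$, which is the correct value for linear codes. That value is too small in general, as a ternary code of Goryainov and Krotov \cite{GK} shows (see Section \ref{sec:golay}), and Potapov \cite[\S10.8]{Potapov26} records in 2026 that no analogue of Theorem \ref{thm:FDF} is known for $q\ne2$.

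Two general restrictions are available for a design of density $\rho=|\theta|/q^n$. The Bierbrauer--Friedman bound \cite{Bierbrauer,Friedman} (see also \cite{KOP,Potapov12}) states that
\begin{equation}\label{eq:BF}
\frac{n-t-1}{n}\ge\frac{1-q\rho}{q(1-\rho)}.
\end{equation}
It degenerates as $\rho$ approaches $1/q$, and says nothing about $\theta$ or its complement when $1/q\le\rho\le1-1/q$. The other is the divisibility condition $q^{n-t}\rho\in\Z$ (cf.\ \cite[\S3.1]{BKMTV}). Together they do not exclude, for example, ternary designs of density $4/9$ and strength $n-2$ for any large $n$.

Our main theorem solves the problem for every $q$, whether or not it is a prime power. Define
\[
\delta_q=\frac{q-1}{\lfloor (q^4-1)/4\rfloor},
\]
so that $\delta_2=\frac13$, $\delta_3=\frac1{10}$, $\delta_4=\frac1{21}$, and $\delta_q\sim4/q^3$ as $q\to\infty$.

\begin{theorem}\label{thm:main}
Let $q\ge2$, and let $\theta$ be a design of strength $t$ in $H(n,q)$. If $|\theta|$ is not a multiple of $q^{n-1}$, then
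\[
t+1\le(1-\delta_q)\,n.
\]
Moreover, if equality holds, then $\chi_\theta\in V_0\perp V_{t+1}$.
\end{theorem}

We prove this in Section \ref{sec:proof}. For $q\ge3$, none of the Krein parameters $q_{hh}^h$ of $H(n,q)$ is zero, so Theorem \ref{thm:BL} never applies. Our argument resembles its proof in evaluating a projection of a Schur product in two ways, with two differences. We project onto $V_0$, where the Krein parameters $q_{ij}^0$ with $i\ne j$ always vanish. We also apply the argument to the vectors that count the points of $\theta$ in faces of a suitable dimension. These vectors are integral, so the identity $\chi_\theta\circ\chi_\theta=\chi_\theta$ survives for them as an inequality.

\begin{xmpl}
Suppose that $\theta\subseteq\{0,1,2\}^n$ has exactly $c$ points in every $2$-dimensional face, so that it has strength $n-2$. If $n\ge11$, then $c\in\{0,3,6,9\}$ by Theorem \ref{thm:main}. For $n=10$, the value $c=4$ occurs (see Section \ref{sec:golay}).
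\end{xmpl}

Let $\Delta_q$ denote the best possible constant in Theorem \ref{thm:main}. That is, $\Delta_q$ is the infimum of $(n-t-1)/n$ over all $n$, $t$ and $\theta$ that satisfy the hypotheses. Linear codes suggest that $\Delta_q$ has order $1/q$, and so our constant may look wasteful. It is not.

\begin{theorem}\label{thm:sharp}
We have $\Delta_3=\frac1{10}$. If $q=Kr$, where $K\ge12$ is an integer and $r$ is an odd prime power or $r=2^h$ with $3\nmid h$, then
\[
\frac{4(q-1)}{q^4}<\Delta_q<\frac{K^3}{q^3}.
\]
In particular, $\Delta_q=\Theta(q^{-3})$ as $q$ runs through the powers of any fixed prime.
\end{theorem}

The two parts are proved in Sections \ref{sec:golay} and \ref{sec:cubic}. The same method gives an analogue of Khalyavin's theorem (Theorem \ref{thm:OA}). We do not determine the exact value of $\Delta_q$ for any $q\ge4$.

\section{Background and notation}

Let $A$ be an alphabet of size $q$, and let $\Omega=A^n$. We give $\mathbb{R}^\Omega$ the inner product $\langle v,w\rangle=q^{-n}\sum_x v(x)w(x)$, and write $v\circ w$ for the entrywise (Schur) product. The \emph{mean} of $v$ is $\langle v,\allones\rangle$, where $\allones$ is the all-ones vector. The \emph{density} of a subset is the mean of its characteristic vector.

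Let $M_i$ be the operator that replaces $v(x)$ by the average of $v$ over the $q$ words agreeing with $x$ outside coordinate $i$. The $M_i$ are commuting orthogonal projections. Hence $\mathbb{R}^\Omega$ is the orthogonal sum of the spaces
\[
U_S=\{v: vM_i=0\text{ for }i\in S,\ vM_i=v\text{ for }i\notin S\},\qquad S\subseteq\{1,\ldots,n\}.
\]
The eigenspace $V_h$ of $H(n,q)$ is the sum of the $U_S$ with $|S|=h$, and $E_h$ is the orthogonal projection onto $V_h$. If $A$ is an abelian group, then the complexification of $V_h$ is spanned by the characters of $A^n$ that are nontrivial on exactly $h$ coordinates. The \emph{variance} of $v$ is $\Var(v)=\sum_{h\ge1}\|vE_h\|^2$.

For a set $T$ of coordinates, put $M_T=\prod_{i\in T}M_i$. This operator averages over the \emph{faces} obtained by fixing the coordinates outside $T$. It is the identity on $U_S$ if $S\cap T=\varnothing$, and is zero on $U_S$ otherwise.

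A vector $v$ has \emph{strength} $t$ if $vE_h=0$ for $1\le h\le t$, or equivalently, if $v$ has the same sum on all faces of dimension $n-t$ \cite[Theorem 4.4]{Delsarte}. A subset $\theta$ is a \emph{design of strength $t$} if $\chi_\theta$ has strength $t$; one also says that $\chi_\theta$ is \emph{correlation immune of order $t$}. An \emph{orthogonal array} $\OA(N,n,q,t)$ is a multiset of $N\ge1$ words (its rows) whose vector of multiplicities has strength $t$. Throughout, we write
\[
\delta=\frac{n-t-1}{n}.
\]

Our constructions use two standard facts.

\begin{lemma}\label{lem:standard}
\leavevmode
\begin{enumerate}[(a)]
\item Let $A$ be a field, let $g,\lambda_1,\ldots,\lambda_n\in A$, and suppose that exactly $h\ge1$ of the $\lambda_i$ are nonzero. Then the characteristic vector of $\{y: g+\sum_i\lambda_iy_i=0\}$ has mean $1/q$ and lies in $V_0\perp V_h$.
\item Let $A$ be an abelian group, and let $v\in V_0\perp V_h$. If each of the $n$ arguments of $v$ is replaced by a sum of $s$ new variables, then the resulting vector on $A^{sn}$ has the same mean and lies in $V_0\perp V_{sh}$.
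\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the operator $M_i$ fixes the characteristic vector if $\lambda_i=0$, and sends it to $\allones/q$ otherwise. In (b), a character that is nontrivial on $h$ coordinates becomes one that is nontrivial on $sh$ coordinates.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The following lemma does most of the work. The inequality $(x-a)(x-a-1)\ge0$ for integers has long been used in the theory of orthogonal arrays (cf.\ \cite{BoseBush}). The point here is to use it on faces of the largest dimension for which the average sum is not an integer.

\begin{lemma}\label{lem:key}
Let $v$ be a vector with integer entries, strength $t$ and mean $\rho$, where $q\rho\notin\Z$. Let $m\ge2$ be the least integer such that $q^m\rho\in\Z$. Then
\[
\frac{q-1}{q^{2m}}\le\delta^{m-1}\Var(v).
\]
If $m=2$ and equality holds, then $v\in V_0\perp V_{t+1}$.
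\end{lemma}

\begin{proof}
Since $q^n\rho\in\Z$, the integer $m$ exists and $m\le n$. Also $v$ is not constant, so $t\le n-1$. Put $k=m-1$. For a set $T$ of $k$ coordinates, let $w=q^kvM_T$. The entries of $w$ are sums of $v$ over faces, and so are integers. The mean of $w$ is $\mu=q^k\rho$. By the choice of $m$, we have $\mu=a+j/q$ for some integers $a$ and $j$ with $1\le j\le q-1$.

We project the Schur product
\[
(w-a\allones)\circ(w-(a+1)\allones)
\]
onto $V_0$. Its entries are nonnegative, so its mean is nonnegative. On the other hand, write $w=\mu\allones+\sum_{h\ge1}wE_h$. A Schur product of vectors from different eigenspaces has mean zero, and so the same mean equals $(\mu-a)(\mu-a-1)+\Var(w)$. Therefore
\begin{equation}\label{eq:lower}
\Var(w)\ge\frac{j(q-j)}{q^2}\ge\frac{q-1}{q^2}.
\end{equation}

Let $v_S$ be the component of $v$ in $U_S$. Then $\Var(w)=q^{2k}\sum\|v_S\|^2$, where the sum is over the nonempty sets $S$ that are disjoint from $T$. A given set of size $h$ is disjoint from a proportion $\binom{n-h}{k}/\binom nk$ of the $k$-sets $T$, and this proportion is at most $((n-h)/n)^k$. Averaging \eqref{eq:lower} over $T$, and using $vE_h=0$ for $1\le h\le t$, we obtain
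\[
\frac{q-1}{q^{2k+2}}\le\sum_{h=t+1}^n\left(\frac{n-h}{n}\right)^k\|vE_h\|^2\le\delta^k\Var(v).
\]
The last inequality is strict if $vE_h\ne0$ for some $h>t+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v=\chi_\theta$, and let $\rho$ be its mean. By hypothesis, $q\rho\notin\Z$.

First let $q=2$, and suppose that $t+1\ge2n/3$. Put $S=\{t+1,\ldots,n\}$. If $h\in S$ and $h>2n/3$, then $i+j+h>2n$ for all $i,j\in S$. Hence $q_{ij}^h=0$ for all such $i,j$, and $vE_h=0$ by Theorem \ref{thm:BL}. Since $v$ is not constant, we conclude that $t+1=2n/3$ and $v\in V_0\perp V_{t+1}$.

Now let $q\ge3$, and put $D=\lfloor(q^4-1)/4\rfloor$. Projecting $v\circ v=v$ onto $V_0$ gives $\rho^2+\Var(v)=\rho$. So Lemma \ref{lem:key} becomes
\begin{equation}\label{eq:boolean}
\frac{q-1}{q^{2m}}\le\delta^{m-1}\rho(1-\rho).
\end{equation}

\begin{description}
\item[Case $m=2$.] Write $\rho=c/q^2$, where $c$ is an integer not divisible by $q$. Then $2c\ne q^2$, since $q^2/2$ is either not an integer or a multiple of $q$. Thus
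\[
4c(q^2-c)=q^4-(q^2-2c)^2\le q^4-1,
\]
and so $c(q^2-c)\le D$. By \eqref{eq:boolean},
\begin{equation}\label{eq:m2}
\delta\ge\frac{q-1}{c(q^2-c)}\ge\frac{q-1}{D}=\delta_q.
\end{equation}
If $\delta=\delta_q$, then equality holds in Lemma \ref{lem:key}, and $v\in V_0\perp V_{t+1}$.

\item[Case $m\ge3$.] Since $\rho(1-\rho)\le\frac14$, it follows from \eqref{eq:boolean} that $(q^2\delta)^{m-1}\ge4(q-1)/q^2$. The right side is at most $1$, and $m-1\ge2$, so
\[
\delta\ge\frac{1}{q^2}\left(\frac{4(q-1)}{q^2}\right)^{1/2}=\frac{2\sqrt{q-1}}{q^3}.
\]
This is strictly greater than $\delta_q$ provided that $4D^2>(q-1)q^6$. For $q=3$ the condition reads $1600>1458$, and for $q=4$ it reads $15876>12288$. For $q\ge5$ we have $4D\ge q^4-4>q^3(q-1)$, and hence $16D^2>(q-1)^2q^6\ge4(q-1)q^6$.\qedhere
\end{description}
\end{proof}

\section{Orthogonal arrays with repeated rows}

When rows may be repeated, the identity $v\circ v=v$ is lost. For small arrays we can instead bound the variance by the positivity argument that underlies \eqref{eq:BF}.

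\begin{theorem}\label{thm:OA}
If there is an $\OA(N,n,q,t)$ with $N<q^{n-1}$, then
\[
t+1<\left(1-\frac1{q^2+q}\right)n.
\]
\end{theorem}

\begin{proof}
Let $v$ be the vector of multiplicities, and let $\rho=N/q^n$ be its mean. Then $0<q\rho<1$, so Lemma \ref{lem:key} applies, and in particular $\delta>0$. Since $v$ is nonnegative, we have $vM_i\ge v/q$ entrywise, and so $\langle v,vM_i\rangle\ge\|v\|^2/q$. Averaging over $i$ gives
\[
\frac{\rho^2+\Var(v)}{q}\le\rho^2+\sum_{h=t+1}^n\frac{n-h}{n}\,\|vE_h\|^2\le\rho^2+\delta\Var(v).
\]
That is, $(1-q\delta)\Var(v)\le(q-1)\rho^2$.

Suppose that $\delta\le1/(q^2+q)$. Then $1-q\delta>0$ and $q^2\delta<1$. Multiplying the inequality of Lemma \ref{lem:key} by $(1-q\delta)q^{2m}/(q-1)$, we find that
\[
1-q\delta\le(q^2\delta)^{m-1}(q\rho)^2<q^2\delta.
\]
Hence $\delta>1/(q^2+q)$, a contradiction.
\end{proof}

The words with coordinate sum $0$ modulo $q$ form an $\OA(q^{n-1},n,q,n-1)$, so we obtain the exact minimum size over a range of strengths of length linear in $n$.

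\begin{corollary}
If $\left(1-\frac{1}{q^2+q}\right)n-1\le t\le n-1$, then the least number of rows in an $\OA(N,n,q,t)$ is $q^{n-1}$.
\end{corollary}

For fixed $q\ge3$, the bound \eqref{eq:BF} and the divisibility of $N$ by $q^t$ give this conclusion only when $n-t=O(\log n)$. For $q=2$, Khalyavin's constant $1/3$ is better than ours.

\begin{problem}
Is the order of magnitude $q^{-2}$ in Theorem \ref{thm:OA} best possible?
\end{problem}

\section{Perfect colourings and the ternary Golay code}\label{sec:golay}

A nonempty proper subset $\theta$ of $\Omega$ is an \emph{intriguing set of type $h$} if $\chi_\theta\in V_0\perp V_h$. Equivalently, $\theta$ and its complement form a \emph{perfect $(b,c)$-colouring} of the Hamming graph: each word of $\theta$ has $b$ neighbours outside $\theta$, and each other word has $c$ neighbours in $\theta$. Here $b+c=qh$, and $\theta$ has density $c/(b+c)$ (see \cite{BKMTV}). Such a set has strength $h-1$, and so Theorem \ref{thm:main} gives a new feasibility condition.

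\begin{corollary}\label{cor:colouring}
If $H(n,q)$ has a perfect $(b,c)$-colouring and $b+c$ does not divide $qc$, then $b+c\le q(1-\delta_q)n$.
\end{corollary}

Goryainov and Krotov \cite[\S4.6]{GK} obtained a perfect $(15,12)$-colouring of $H(10,3)$ from a known regular set in the Brouwer--Haemers graph \cite[\S10.28]{BVM}. We give a short construction of a colouring with these parameters, since it is the model for Section \ref{sec:cubic}.

\begin{lemma}[cf.\ \cite{GK}]\label{lem:golay}
There is an intriguing set of type $9$ and density $4/9$ in $H(10,3)$.
\end{lemma}

\begin{proof}
The dual of the ternary Golay code has length $11$, and its nonzero words are $132$ words of weight $6$ and $110$ words of weight $9$. Two words of weight $9$ with the same zeros have a sum or difference of weight at most $4$, and so they are proportional. Hence each of the $55$ pairs of coordinates is the set of zeros of a codeword.

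Number the coordinates $0,\ldots,10$. For $1\le i\le10$, choose a codeword $f_i$ whose zeros are at $0$ and $i$. Choose also a codeword $g$ with $g(0)\ne0$. For $y\in\F_3^{10}$, let $\nu(y)$ be the number of zeros of $g+\sum_iy_if_i$. This codeword is nonzero at $0$, so $\nu(y)\in\{2,5\}$. Now $\nu$ is the sum over $j\in\{1,\ldots,10\}$ of the characteristic vectors of the hyperplanes $g(j)+\sum_iy_if_i(j)=0$, and $f_i(j)=0$ only for $i=j$. By Lemma \ref{lem:standard}(a), $\nu$ lies in $V_0\perp V_9$ and has mean $10/3$. So $(\nu-2\cdot\allones)/3$ is the characteristic vector of the required set.
\end{proof}

\begin{theorem}\label{thm:ternary}
A design of strength $t$ in $H(n,3)$ whose size is not a multiple of $3^{n-1}$ has $t\le9n/10-1$. Equality occurs for every $n$ divisible by $10$, and only for designs of density $4/9$ or $5/9$. In particular, $\Delta_3=\frac1{10}$.
\end{theorem}

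\begin{proof}
The bound is Theorem \ref{thm:main}. By Lemmas \ref{lem:golay} and \ref{lem:standard}(b), there is an intriguing set of type $9s$ and density $4/9$ in $H(10s,3)$ for every $s\ge1$. If equality holds, then the proof of Theorem \ref{thm:main} shows that $m=2$, and \eqref{eq:m2} shows that the density is $c/9$ with $c(9-c)=20$.
\end{proof}

Adjoining a coordinate on which a colouring does not depend preserves $b$ and $c$. This gives the following.

\begin{corollary}
The graph $H(n,3)$ has a perfect $(15s,12s)$-colouring if and only if $n\ge10s$.
\end{corollary}

For these parameters, the divisibility condition requires only $n\ge9s+1$.

\begin{problem}
Is $\Delta_4=\frac1{21}$? In particular, does $H(21,4)$ have a perfect $(45,35)$-colouring?
\end{problem}

\section{Cubic surfaces}\label{sec:cubic}

The proof of Lemma \ref{lem:golay} uses an affine family of functions whose numbers of zeros are all congruent and close together. We now build such a family from cubic surfaces. Throughout this section, $r$ is an odd prime power or $r=2^h$ with $3\nmid h$, and $\F=\F_r$.

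We rely on two published results. First, Hidaka and Watanabe \cite{HW} proved that, over an algebraically closed field of any characteristic, a normal projective Gorenstein surface with ample anticanonical divisor is either rational with only rational double points as singularities, or a cone over an elliptic curve with a unique singular point. Second, a theorem of Weil \cite[Theorem 27.1]{Manin} states that a smooth, projective, geometrically rational surface over $\F$ has $r^2+\tau r+1$ rational points, where $\tau$ is the trace of Frobenius on the geometric Picard group. The next lemma is a routine consequence.

\begin{lemma}\label{lem:count}
Let $\mathcal{S}$ be an absolutely irreducible cubic surface in $\PG(3,r)$ with no $\F$-rational triple point. Then $|\mathcal{S}(\F)|=r^2+\tau r+1$ for some integer $\tau$ with $-5\le\tau\le7$.
\end{lemma}

\begin{proof}
Suppose first that $\mathcal{S}$ has an $\F$-rational singular point, which we take to be $(1:0:0:0)$. It is a double point, so $\mathcal{S}$ has equation $x_0Q+R=0$, where $Q\ne0$ and $R$ are ternary forms of degrees $2$ and $3$. These forms are coprime over $\overline{\F}$, as $\mathcal{S}$ is absolutely irreducible. In $\PG(2,r)$, the form $Q$ has $jr+1$ zeros for some $j\in\{0,1,2\}$. By B\'ezout's theorem, $Q$ and $R$ have $\ell\le6$ common zeros. A line through the singular point contains one further point of $\mathcal{S}(\F)$ if $Q\ne0$ at its direction, $r$ further points if $Q=R=0$ there, and none otherwise. Hence
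\[
|\mathcal{S}(\F)|=1+(r^2+r-jr)+\ell r,
\]
and $\tau=1-j+\ell$ lies between $-1$ and $7$.

Now suppose that no singular point is $\F$-rational. A general plane section of $\mathcal{S}$ is an irreducible cubic curve, and so has at most one singular point. Thus the one-dimensional part of the singular locus, if nonempty, is a single line. That line would be defined over $\F$ and would have rational points. So $\mathcal{S}$ has finitely many singular points, and is therefore normal. It is Gorenstein, and its anticanonical divisor is a plane section. It cannot have a unique singular point, since such a point would be rational. By \cite{HW}, it is geometrically rational with only rational double points.

The minimal resolution $\widetilde{\mathcal{S}}$ is defined over $\F$, and its canonical class has self-intersection $3$. So its geometric Picard group has rank $10-3=7$. Frobenius acts on this group with finite order and fixes the canonical class, whence its trace $\tau$ satisfies $|\tau-1|\le6$. Finally, $|\widetilde{\mathcal{S}}(\F)|=|\mathcal{S}(\F)|$, because no singular point is rational.
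\end{proof}

Let $\LL=\F_{r^3}$, regarded as a $3$-dimensional space over $\F$. For $u\in\LL$, write $u_i=u^{r^{i-1}}$, with indices modulo $3$. Fix a basis $\omega^{(1)},\omega^{(2)},\omega^{(3)}$ of $\LL$, with coordinates $x_1,x_2,x_3$, and put $X_i=\sum_j\omega^{(j)}_ix_j$. The $X_i$ are independent linear forms over $\LL$, and $X_i$ takes the value $u_i$ at $u$. Raising coefficients to the power $r$ sends $X_i$ to $X_{i+1}$. In particular, the norm $\Nm=X_1X_2X_3$ is a cubic form over $\F$, and it vanishes at no nonzero element of $\LL$. The derivative in the direction $u\in\LL$ is $\partial_u=\sum_iu_i\,\partial/\partial X_i$. It is $\F$-linear in $u$, and it takes forms over $\F$ to forms over $\F$.

\begin{lemma}\label{lem:pencil}
There is a ternary cubic form $C$ over $\F$ such that
\begin{enumerate}[(a)]
\item $C+\alpha\Nm$ is absolutely irreducible for every $\alpha\in\F$, and
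\item $\partial_1C=\partial_w\Nm$ for some $w\in\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $(X_1:X_2:X_3)$ as coordinates in the plane.
\begin{description}
\item[Case $r$ odd.] Choose $\gamma\in\LL\setminus\F$, so that $\gamma_1,\gamma_2,\gamma_3$ are distinct and nonzero. Let
\[
C=\sum_{i=1}^3\gamma_iX_i^2(X_{i+1}-X_{i+2}).
\]
This form is defined over $\F$. We have $\partial_1C=2\sum_i(\gamma_i-\gamma_{i+1})X_iX_{i+1}$, so (b) holds with $w=2(\gamma_2-\gamma_3)$.

Suppose that the curve $C+\alpha\Nm=0$ contains a line over $\overline{\F}$. The vertex $(1:0:0)$ is a smooth point of the curve, with tangent $X_2=X_3$. This tangent is not contained in the curve, since $C+\alpha\Nm$ takes the value $\gamma_2-\gamma_3\ne0$ at $(0,1,1)$. So our line misses this vertex, and likewise it misses the other two vertices of the coordinate triangle. On the side $X_3=0$, the cubic restricts to $X_1X_2(\gamma_1X_1-\gamma_2X_2)$, and similarly on the other sides. The line must therefore contain
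\[
(\gamma_2:\gamma_1:0),\qquad(0:\gamma_3:\gamma_2),\qquad(\gamma_3:0:\gamma_1).
\]
The determinant of these three vectors is $2\gamma_1\gamma_2\gamma_3\ne0$, a contradiction.

\item[Case $r=2^h$ with $3\nmid h$.] The map $z\mapsto z^3+z^2$ on $\F_8$ is not injective, so it misses some value $\varepsilon\ne0$. Then $Z^3+Z^2+\varepsilon$ is irreducible over $\F_8$. It remains irreducible over $\LL$, because $[\LL:\F_8]=h$ is prime to $3$. The norm of $\varepsilon$ is a nonzero element of $\F_8\cap\F=\F_2$, so it is $1$. By Hilbert's Theorem 90, there is a nonzero $a\in\LL$ with $a_2=\varepsilon a_1$. Let
\[
C=\sum_{i=1}^3a_iX_i^2(X_i+X_{i+1}).
\]
This form is defined over $\F$, and $\partial_1C=0$, so (b) holds with $w=0$.

If a cubic form over $\F$ is reducible over $\overline{\F}$, then it has one or three linear factors, counted with multiplicity. Frobenius has an orbit of length $1$ or $3$ on these factors, so one of them is defined over $\LL$. But on $X_3=0$, the form $C+\alpha\Nm$ restricts to $a_1(X_1^3+X_1^2X_2+\varepsilon X_2^3)$, which has no linear factor over $\LL$. This proves (a).\qedhere
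\end{description}
\end{proof}

\begin{lemma}\label{lem:eta}
Let $n=r^3+1$. There is a vector $\eta\in V_0\perp V_{n-1}$ in $H(n,r)$ with entries in $\{0,1,\ldots,12\}$ and mean $6+r^{-2}$.
\end{lemma}

\begin{proof}
Take $C$ as in Lemma \ref{lem:pencil}. The map $(u,w)\mapsto\partial_uC+\partial_w\Nm$ is $\F$-linear from $\LL^2$ to the space of ternary quadratic forms over $\F$. Both spaces have dimension $6$, and the kernel is nontrivial by Lemma \ref{lem:pencil}(b). So we may choose a quadratic form $B$ outside the image.

Write the points of $\PG(3,r)$ as $(x_0:x)$, with $x_0\in\F$ and $x\in\LL$. Index the $n$ coordinates by $I=\LL\cup\{\infty\}$, and define cubic forms
\[
f_u=\Nm(x-x_0u)\quad(u\in\LL),\qquad f_\infty=x_0^3,\qquad g=C(x)+x_0B(x).
\]
In $\PG(3,r)$, the only zero of $f_u$ is $(1:u)$, and the zeros of $f_\infty$ are the points with $x_0=0$. Hence every point is a zero of exactly one $f_i$.

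For $y\in\F^I$, let $\mathcal{S}_y$ be the surface defined by $g_y=g+\sum_{i\in I}y_if_i$, and let $\nu(y)=|\mathcal{S}_y(\F)|$. Then $\nu$ is the sum, over all points $P$, of the characteristic vectors of the hyperplanes $g(P)+\sum_iy_if_i(P)=0$. By Lemma \ref{lem:standard}(a), $\nu$ lies in $V_0\perp V_{n-1}$ and has mean $(r^3+r^2+r+1)/r$.

We check that Lemma \ref{lem:count} applies to every $\mathcal{S}_y$. With $\alpha=\sum_{u\in\LL}y_u$ and $\beta=\sum_{u\in\LL}y_uu$, we have
\[
g_y\equiv(C+\alpha\Nm)(x)+x_0(B-\partial_\beta\Nm)(x)\pmod{x_0^2}.
\]
The section of $\mathcal{S}_y$ by $x_0=0$ is absolutely irreducible, by Lemma \ref{lem:pencil}(a). So $\mathcal{S}_y$ is absolutely irreducible. It has no triple point on this plane, since a plane cubic with a triple point is a union of lines. If $(1:u)$ were a triple point, with $u\in\LL$, then $\mathcal{S}_y$ would be a cone with this vertex, and $g_y=(C+\alpha\Nm)(x-x_0u)$. Comparing coefficients of $x_0$ would give
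\[
B=\partial_{-u}C+\partial_{\beta-\alpha u}\Nm,
\]
contrary to the choice of $B$.

Therefore $\eta(y)=(\nu(y)-r^2-1)/r+5$ is an integer between $0$ and $12$ for every $y$. The mean of $\eta$ is $(r+r^{-1})/r+5=6+r^{-2}$.
\end{proof}

It remains to turn $\eta$ into a characteristic vector. We do so by enlarging the alphabet, in the spirit of the invasion construction of \cite[\S4.4]{BKMTV}.

\begin{theorem}\label{thm:construction}
Let $K\ge12$, $q=Kr$ and $n=r^3+1$.
\begin{enumerate}[(a)]
\item There is a design of strength $n-2$ in $H(n,q)$ whose density $\rho$ satisfies $q\rho=6r+r^{-1}$.
\item If $K$ divides $r$, then there is an intriguing set of type $r(n-1)$ in $H(rn,q)$ with the same density.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Lambda$ be an abelian group of order $K$, and take $\F\times\Lambda$ as the alphabet. For $0\le j\le12$, fix a subset $\Lambda_j\subseteq\Lambda$ of size $j$. We write a word as $(y,z)$, where $y$ has entries in $\F$ and $z$ has entries in $\Lambda$. Let $\eta$ and $I$ be as in Lemma \ref{lem:eta} and its proof.

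(a) Let $\theta$ consist of the words with $\sum_{i\in I}z_i\in\Lambda_{\eta(y)}$. The average of $\chi_\theta$ over any one $z_i$ is $\eta(y)/K$. Hence $\chi_\theta-\eta(y)/K$ is annihilated by every $M_i$, and so lies in $V_n$. Also $\eta(y)/K$ lies in $V_0\perp V_{n-1}$ over the larger alphabet. So $\theta$ has strength $n-2$ and density $(6+r^{-2})/K$, as required.

(b) Choose $\Lambda$ so that there is a surjective homomorphism $\pi\colon(\F,+)\to\Lambda$. Index the $rn$ coordinates by $I\times\F$, and fix $J\subset I$ with $|J|=r$. Put
\[
Y_i=\sum_{s\in\F}y_{i,s},\qquad
\xi=\sum_{i\notin J}\sum_{s\in\F}z_{i,s}+\pi\Big(\sum_{i\in J}\sum_{s\in\F}s\,y_{i,s}\Big),
\]
and let $\theta$ consist of the words with $\xi\in\Lambda_{\eta(Y)}$. Expanding in the characters $\psi$ of $\Lambda$, we have
\[
\chi_\theta=\frac{\eta(Y)}{K}+\sum_{\psi\ne1}\psi(\xi)\,\varphi_\psi(Y)
\]
for some functions $\varphi_\psi$ on $\F^I$. By Lemma \ref{lem:standard}(b), the first term lies in $V_0\perp V_{r(n-1)}$ and has mean $(6+r^{-2})/K$.

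Fix a nontrivial additive character $e$ of $\F$. The remaining terms are linear combinations of characters of the form $\psi(\xi)\,e(\sum_i\lambda_iY_i)$, where $\psi\ne1$ and $\lambda_i\in\F$. There is a nonzero $\kappa\in\F$ such that $\psi(\pi(x))=e(\kappa x)$ for all $x\in\F$. Such a character is nontrivial on every coordinate $(i,s)$ with $i\notin J$, because $\psi\ne1$. On a coordinate $(i,s)$ with $i\in J$, it restricts to $e((\lambda_i+\kappa s)y_{i,s})$, which is trivial for exactly one $s$. So it is nontrivial on exactly $rn-r$ coordinates. Hence $\chi_\theta\in V_0\perp V_{r(n-1)}$, and $\theta$ has the stated density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The value of $\Delta_3$ is given by Theorem \ref{thm:ternary}. By Theorem \ref{thm:main}, we have $\Delta_q\ge\delta_q>4(q-1)/q^4$. The design in Theorem \ref{thm:construction}(a) has $q\rho\notin\Z$, and so
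\[
\Delta_q\le\frac1{r^3+1}<\frac{K^3}{q^3}.
\]
If $q$ is a large power of an odd prime $p$, take $K$ to be the least power of $p$ that is at least $12$. If $q$ is a large power of $2$, then one of $K=16$ and $K=32$ gives an admissible $r$.
\end{proof}

By Theorem \ref{thm:construction}(b), the order of magnitude of $\delta_q$ is also best possible in Corollary \ref{cor:colouring}, as $q$ runs through the powers of a fixed prime. The construction needs a proper factorisation of $q$, which leaves the following question.

\begin{problem}
What is the order of magnitude of $\Delta_p$ as $p$ runs through the primes?
\end{problem}

\end{document}
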